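# The sharp threshold for signless Laplacian and $A_\alpha$-spectral extremal graphs to be Turán extremal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Jin, Zhang and Zhang proved that if $r\ge3$ and $\mathrm{ex}(n,F)=t_r(n)+O(1)$, then for large $n$ every $F$-free graph of maximum signless Laplacian spectral radius has $\mathrm{ex}(n,F)$ edges. We replace $O(1)$ by $cn$ and determine the exact threshold for $c$. It is $1/6$, $1/8$, $3/20$ for $r=3,4,5$, and $1/(r+1)$ for $r\ge6$. More generally, we determine the threshold for every matrix $A_\alpha$ with $r\ge 2$ and $0\le\alpha<1-1/r$, and we allow the extremal graphs to have universal vertices. The case $\alpha=0$, $r=2$ settles the remaining case of a problem of Fang, Tait and Zhai and disproves a conjecture of Byrne.

## 1. Introduction

Let $\mathcal F$ be a finite family of graphs with $\chi(\mathcal F):=\min_{F\in\mathcal F}\chi(F)=r+1\ge3$. Let $\mathrm{ex}(n,\mathcal F)$ be its Turán number and $\mathrm{Ex}(n,\mathcal F)$ its set of extremal graphs. The Turán graph $T_r(n)$ has $t_r(n)$ edges, and $\vee$ denotes the join.

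Let $\lambda(G)$ be the largest eigenvalue of $A_\alpha(G)=\alpha D(G)+(1-\alpha)A(G)$. Let $\mathrm{Ex}_\alpha(n,\mathcal F)$ be the set of $n$-vertex $\mathcal F$-free graphs maximizing $\lambda$. Thus $\alpha=0$ is the adjacency problem and $\alpha=1/2$ is the signless Laplacian problem. We ask when
$$\mathrm{Ex}_\alpha(n,\mathcal F)\subseteq \mathrm{Ex}(n,\mathcal F)\quad\text{for all large }n.\tag{$*$}$$

### Previous results

For the **signless Laplacian** and $r\ge3$, Chen, Jin, Zhang and Zhang [2] proved $(*)$ when $\mathrm{ex}(n,F)=t_r(n)+O(1)$. Chen, Jin, Zhang and Zheng [3] later proved it for $t$-color-critical graphs, whose extremal graph is $K_{t-1}\vee T_r(n-t+1)$. This extended [12, 13]. For general $\alpha$, Wu, Lu and Kang [11] gave a criterion for degree-stable problems.

For the **adjacency matrix**, Wang, Kang and Xue [10] proved $(*)$ when $\mathrm{ex}(n,F)=t_r(n)+O(1)$. Fang, Tait and Zhai [6] proved it when $\mathrm{ex}(n,\mathcal F)<t_r(n)+\lfloor n/2r\rfloor$, and asked for the best coefficient of $n$. Byrne [1] determined this coefficient for $r\ge3$. For $r=2$ he showed that it is $1/4$ or $1/3$, and conjectured $1/3$. Fang, Goryainov, Krotov, Lin and Zhai [5] proved $(*)$ when the decomposition family of $\mathcal F$ is "matching-good".

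### New results

Fix $r\ge2$ and $0\le\alpha<1-1/r$. For $1-1/r\le\alpha<1$, $(*)$ already fails for $K_{r+1}$ [8]. Put
$$\tau=\frac1{r(1-\alpha)}<1,\qquad \omega=\frac r{2(r-1)},\qquad \mu_k=2-\frac2k,\qquad \nu_k=\frac{(k-2)(k-3)}k .$$
Let $\kappa$ be the least integer $k\ge2$ satisfying at least one of
$$\text{(I)}\quad \tau(1+\mu_k)\ge1,\qquad\qquad\text{(II)}\quad \tau(\mu_k+\omega\nu_k)\ge1,$$
and define
$$c(r,\alpha)=\frac{\kappa-1}{\kappa r}.$$

For an integer $s\ge0$, consider the following condition.

> $(J_s)$ For every large $n$, some graph in $\mathrm{Ex}(n,\mathcal F)$ is a join $Q\vee H'$ with $|Q|=s$. Moreover, $e(Q)\ge e(Q')$ for every $s$-vertex graph $Q'$ such that $Q'\vee T_r(t)$ is $\mathcal F$-free for all $t$.

Condition $(J_0)$ always holds. Condition $(J_s)$ holds if, for all large $n$, some extremal graph has $s$ universal vertices.

**Theorem 1.** Let $\mathcal F$ be a finite family with $\chi(\mathcal F)=r+1$ that satisfies $(J_s)$. Suppose that for some $c<c(r,\alpha)$ and all large $n$,
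$$\mathrm{ex}(n,\mathcal F)\le t_r(n)+\Big(\frac sr+c\Big)n .$$
Then $\mathrm{Ex}_\alpha(n,\mathcal F)\subseteq\mathrm{Ex}(n,\mathcal F)$ for all large $n$.

**Theorem 2.** For all $r,\alpha,s$ as above there is a finite family $\mathcal F$ with $\chi(\mathcal F)=r+1$ that satisfies $(J_s)$, has
$$\mathrm{ex}(n,\mathcal F)=t_r(n)+\Big(\frac sr+c(r,\alpha)\Big)n+O(1),$$
and has $\mathrm{Ex}_\alpha(n,\mathcal F)\cap\mathrm{Ex}(n,\mathcal F)=\emptyset$ for infinitely many $n$. If $r\ge3$, then $\mathcal F$ can be a single graph.

**Corollary 3 (signless Laplacian).** Let $\chi(F)=r+1\ge4$, and put
$$c_3=\tfrac16,\qquad c_4=\tfrac18,\qquad c_5=\tfrac3{20},\qquad c_r=\tfrac1{r+1}\quad(r\ge6).$$
If $c<c_r$ and $\mathrm{ex}(n,F)\le t_r(n)+cn$ for large $n$, then $\mathrm{Ex}_{1/2}(n,F)\subseteq\mathrm{Ex}(n,F)$ for large $n$. For no $r$ can $c_r$ be increased.

*Proof.* Take $s=0$ and $\tau=2/r$. Direct substitution gives $\kappa=2,2,4$ for $r=3,4,5$. For $r\ge6$, (I) never holds, and (II) reads $rk(k-r)-4k+2r+4\ge0$. This convex quadratic is negative at $k=2$ and $k=r$, and positive at $k=r+1$. So $\kappa=r+1$. ∎

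**Corollary 4.** The best coefficient in the Fang–Tait–Zhai problem for $r=2$ is $1/4$. In particular, Conjecture 1 of [1] is false.

*Proof.* For $r=2$ and $\alpha=0$, (I) holds with equality at $k=2$. ∎

For $\alpha=0$ and $r\ge3$ one finds $\kappa=2r$, which recovers Byrne's constant. Theorem 2 shows that his constant is sharp even for single graphs.

Theorem 1 also contains the results of [2, 3, 5] quoted above, and extends them to all $\alpha<1-1/r$. Indeed, those families satisfy $(J_s)$ for a suitable $s$ and have $\mathrm{ex}(n,\mathcal F)=t_r(n)+sn/r+O(1)$.

**Sources of ideas.** Lemma 5 adapts the vertex-deletion method of [7, 13]. Lemma 6 is a variant of Zykov symmetrization, whose signless Laplacian form appears in [3]. The reduction to trees in Section 5, and the comparison of stars with paths behind (II), follow Byrne's adjacency argument [1]. Obstruction (I) does not occur in his range $\alpha=0$, $r\ge3$. The coloring gadgets in Section 6 are of the kind used in NP-hardness reductions.

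## 2. Approximate structure

Write $\rho=1-1/r$ and $M=A_\alpha(G)$. Let $h$ be the largest order of a member of $\mathcal F$, and let $d_v$ denote the degree of $v$. We have
$$x^TMx=\sum_{uv\in E(G)}f(x_u,x_v),\qquad f(a,b)=\alpha(a^2+b^2)+2(1-\alpha)ab .$$

All asymptotic statements concern sequences of graphs with $n\to\infty$ through an arbitrary infinite set. Implied constants may depend on the fixed parameters and on the sequence, but not on $n$ or on a choice of vertices.

We use three known theorems.

* **Stability** [9]. An $\mathcal F$-free graph with $t_r(n)-o(n^2)$ edges differs from $T_r(n)$ in $o(n^2)$ pairs.
* **Removal** [4]. An $\mathcal F$-free graph can be made $K_{r+1}$-free by deleting $o(n^2)$ edges.
* **Nikiforov's theorem** [8]. If $0\le\alpha<\rho$ and $G$ is a $K_{r+1}$-free graph of order $n$, then $\lambda(G)\le\lambda(T_r(n))$. In particular $\lambda(G)\le\rho n+1$.

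In Sections 2 and 3, $x$ is a nonnegative eigenvector for $\lambda=\lambda(G)$ with $\sum x_v^2=n$. Then $\sum x_v\le n$, and
$$(\lambda-\alpha d_v)x_v=(1-\alpha)\sum_{u\sim v}x_u,\tag{1}$$
$$\Lambda_v:=\sum_{u\sim v}f(x_u,x_v)=(2\lambda-\alpha d_v)x_v^2+\alpha\sum_{u\sim v}x_u^2.\tag{2}$$
Since $T_r(n)$ is $\mathcal F$-free, every $G\in\mathrm{Ex}_\alpha(n,\mathcal F)$ has $\lambda\ge\rho n-1$.

**Lemma 5.** If $G\in\mathrm{Ex}_\alpha(n,\mathcal F)$, then $\max x_v=O(1)$ and $e(G)=t_r(n)+o(n^2)$.

*Proof.* For any graph with $\lambda\ge\rho n-1$, equation (1) gives $x_v=O(1)$. Deleting $o(n^2)$ edges then changes $x^TMx$ by $o(n^2)$. Removal and Nikiforov's theorem therefore show that every $\mathcal F$-free graph has $\lambda\le\rho n+o(n)$.

Fix a small $\eta>0$. Let $U$ consist of the $\lfloor\eta n\rfloor$ vertices with the smallest entries, and write $\sum_{v\in U}x_v^2=yn$. Each $v\in U$ has at least $(1-\eta)n-d_v$ non-neighbors outside $U$. By (2),
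$$\Lambda_v\le\alpha n+\big(2\lambda-\alpha(1-\eta)n\big)x_v^2 .$$
Apply the Rayleigh principle to the $\mathcal F$-free graph $G-U$ and divide by $n^2$:
$$\rho-\alpha\eta-\big(2\rho-\alpha(1-\eta)\big)y\le\rho(1-\eta)(1-y)+o(1).$$
This rearranges to $(\rho-\alpha)\eta\le(\rho-\alpha+(\rho+\alpha)\eta)y+o(1)$. Hence every $v\notin U$ has $x_v^2\ge y/\eta\ge1-O(\eta)-o(1)$.

As $\eta$ is arbitrary, $\sum x_v=n-o(n)$, so $\|x-\mathbf 1\|^2=o(n)$. Since $\|M\|\le n$, we get $2e(G)=\mathbf 1^TM\mathbf 1=n\lambda+o(n^2)$. ∎

For the rest of this section, $G$ belongs to $\mathrm{Ex}(n,\mathcal F)$ or to $\mathrm{Ex}_\alpha(n,\mathcal F)$. Choose a partition $V_1,\dots,V_r$ with as many crossing edges as possible, and put $n_j=|V_j|$. Let $d^+(v)$ count the neighbors of $v$ in its own part, and let $d^-(v)$ count its non-neighbors in the other parts. Put
$$b=1+\frac1n\sum_v\big(d^+(v)+d^-(v)\big).$$
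By stability, $n_j=n/r+o(n)$ and $b=o(n)$. Only $o(n^2)$ crossing pairs are missing, so a random choice proves the following.

> **(E)** Given sets of size $\Omega(n)$ in distinct parts and a fixed $t$, we can choose $t$ vertices from each set so that the chosen sets are pairwise completely joined.

**Lemma 6.** We have $\delta(G)\ge\rho n-O(b)$. If $G\in\mathrm{Ex}_\alpha(n,\mathcal F)$, then also $\delta(G)\ge\lambda-O(b)$, and for every $v$,
$$x_v\ge1-O(b/n),\qquad(\lambda-\alpha d_v)(x_v-1)=d_v-\lambda+O(b).\tag{3}$$

*Proof.* Fix a vertex $v$. For each $j$, choose $h$ vertices of $V_j\setminus\{v\}$ with $d^++d^-=O(b)$. Their common neighborhood $N_j$ in $G-v$ differs from $V(G)\setminus V_j$ in $O(b)$ vertices.

Let $G_j$ be obtained by replacing the neighborhood of $v$ with $N_j$. This graph is $\mathcal F$-free: a forbidden subgraph through $v$ would miss one of the $h$ chosen vertices, and that vertex could replace $v$.

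If $G\in\mathrm{Ex}(n,\mathcal F)$, taking $V_j$ to be a smallest part gives $d_v\ge|N_j|\ge\rho n-O(b)$.

Now let $G\in\mathrm{Ex}_\alpha(n,\mathcal F)$, and let $v$ have the smallest entry. Put $\ell_u=\Lambda_u-\lambda x_u^2$. The average of $\ell_u$ over all vertices is $\lambda$. For $u\in V_j$, let $x'$ be $x$ with the entry at $v$ replaced by $x_u$. Then
$$0\ge x'^T\big(A_\alpha(G_j)-\lambda I\big)x'\ge\ell_u-\ell_v-O\big(b+d^+(u)+d^-(u)\big).$$
Averaging over $u$ gives $\ell_v\ge\lambda-O(b)$. On the other hand, (2) and the minimality of $x_v$ give $\ell_v\le(\lambda-\alpha n)x_v^2+\alpha n$. Hence $x_v\ge1-O(b/n)$.

Together with $\sum x_u\le n$, this gives $\sum|x_u-1|=O(b)$. Substituting in (1) proves the equation in (3) for every vertex. The two parts of (3) imply $\delta(G)\ge\lambda-O(b)$. ∎

In particular, $d^-(v)\le d^+(v)+o(n)$ for all $v$. If $b=O(1)$, each part contains a vertex with $d^+=O(1)$, so Lemma 6 gives $n_j\le n/r+O(1)$ for every $j$. Thus
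$$b=O(1)\quad\Longrightarrow\quad n_j=n/r+O(1)\ \text{ and }\ d^-(v)\le d^+(v)+O(1).\tag{4}$$

We shall use one more condition.

> $(A_s)$ The graph $\overline K_{s+1}\vee T_r(rh)$ contains a member of $\mathcal F$.

Put $\pi(v)=\prod_j\big(|N(v)\cap V_j|/n_j\big)$ and $W=\{v:d^+(v)\ge n/(8rh)\}$. By the choice of the partition, $v$ has at least $d^+(v)$ neighbors in every part. So $\pi(v)\ge(d^+(v)/n)^r$.

**Lemma 7.** Assume $(A_s)$.

(a) If $|U|=O(1)$, then $\sum_{v\in U}\pi(v)\le s+o(1)$.

(b) We have $|W|=O(1)$. Any set of at most $2h+1$ vertices of $V_j\setminus W$ has at least $n/(2r)$ common neighbors in each other part.

(c) Suppose $S$ is a set of $s$ vertices of degree $n-o(n)$. Let $Z$ be the set of vertices outside $S$ that are not adjacent to all of $S$. Then $W\subseteq S$, and every $v\in V_j\setminus S$ satisfies
$$d^+(v)\le h+s+|N(v)\cap Z\cap V_j| .$$

*Proof.* (a) By (E) and $(A_s)$, any $s+1$ vertices have only $o(n)$ common neighbors in some part. Choose one vertex at random from each part. With probability $1-o(1)$, at most $s$ vertices of $U$ are adjacent to all the chosen vertices. Take expectations.

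(b) The first statement follows from (a), since $\pi\ge(8rh)^{-r}$ on $W$. The second follows from $d^-\le d^++o(n)$.

(c) For $v\notin S$, applying (a) to $S\cup\{v\}$ gives $d^+(v)=o(n)$. So $W\subseteq S$. Suppose $v\in V_j\setminus S$ has $h$ neighbors in $V_j\setminus(S\cup Z)$. By (b), these neighbors together with $S\cup\{v\}$ have $\Omega(n)$ common neighbors in each other part. Then (E) yields $\overline K_{s+1}\vee T_r(rh)\subseteq G$, a contradiction. ∎

## 3. Structure up to bounded degree

Call a sequence of graphs **tame** if there are partitions $S,V_1,\dots,V_r$ with $|S|=s$ and $|V_j|=n/r+O(1)$ such that:

* each vertex of $S$ has $O(1)$ non-neighbors;
* each vertex of $V_j$ has $O(1)$ neighbors in $V_j$ and $O(1)$ non-neighbors outside $V_j$.

**Proposition 8.** Assume $(J_s)$ and $(A_s)$. The extremal graphs $Q\vee H'$ in $(J_s)$ are tame, with $S=V(Q)$. Every $G\in\mathrm{Ex}_\alpha(n,\mathcal F)$ is tame and has $\mathrm{ex}(n,\mathcal F)-O(1)$ edges.

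For $s=0$, this applies to every $(r+1)$-chromatic graph that has a vertex whose deletion lowers the chromatic number. No assumption on its Turán number is needed.

*Proof.* Let $H=Q\vee H'$ be as in $(J_s)$. Lemma 7(c), with $Z=\emptyset$, gives $d^+(v)=O(1)$ outside $Q$. So $O(n)$ edges lie inside parts. Since $e(H)\ge t_r(n)$, only $O(n)$ crossing pairs are missing. Thus $b=O(1)$. By (4), $H$ is tame, after removing $V(Q)$ from the parts. In particular, there is a constant $C\ge1$ with
$$\mathrm{ex}(rt,\mathcal F)\le t_r(rt)+Ct\qquad\text{for all }t\ge1.$$

Now let $G\in\mathrm{Ex}_\alpha(n,\mathcal F)$, with the partition of Section 2.

**Step 1: $b=O(1)$.** For $U\subseteq V_j\setminus W$, the graph $G[U]\vee T_{r-1}((r-1)|U|)$ is $\mathcal F$-free. Indeed, by Lemma 7(b) and (E), each of its subgraphs of order at most $h$ occurs in $G$. Hence
$$e(G[U])\le C|U|\qquad(U\subseteq V_j\setminus W).\tag{5}$$
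As $|W|=O(1)$, only $O(n)$ edges lie inside parts.

Let $K$ be the complete $r$-partite graph on these parts, and suppose $m$ of its edges are missing from $G$. Since $1-o(1)\le x_v=O(1)$,
$$n(\rho n-1)\le x^TMx\le n\lambda(K)+O(n)-m\le\rho n^2+O(n)-m.$$
So $m=O(n)$ and $b=O(1)$. Lemma 6 now gives $\lambda=\rho n+O(1)$.

**Step 2: an inequality for the degrees.** Put $t_v=d_v/n-\rho$. By Lemma 6 and (4),
$$-O(1/n)\le t_v\le1/r,\qquad n|t_v|\le d^+(v)+O(1),\qquad\sum_v|t_v|=O(1).$$
Define
$$\varphi(t)=\frac{t^2}{(1-\alpha)\rho-\alpha t}.$$
Its denominator is at least $\rho-\alpha$ for $t\le1/r$. Summing (1) gives $\sum(d_v-\lambda)x_v=0$. Therefore, by (3),
$$n\lambda-2e(G)=\sum_v(d_v-\lambda)(x_v-1)=n\sum_v\varphi(t_v)+O(1).$$

Put
$$\gamma=\frac{1-\alpha}{\rho-\alpha}>1 .$$
A direct calculation gives
$$f(1,\gamma)-2-\rho(\gamma^2-1)=\frac{(1-\rho)^2}{\rho-\alpha}=\varphi(1/r).$$
Let $w$ equal $\gamma$ on $Q$ and $1$ on $H'$. The inequality $w^TA_\alpha(H)w\le\lambda\|w\|^2$ then gives $n\lambda\ge2e(H)+sn\varphi(1/r)-O(1)$. Consequently
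$$0\le2\big(\mathrm{ex}(n,\mathcal F)-e(G)\big)\le n\Big(\sum_v\varphi(t_v)-s\varphi(1/r)\Big)+O(1).\tag{6}$$
Since $\varphi(t)/t$ is strictly increasing on $(0,1/r]$, we also have
$$\varphi(t)\le rt\,\varphi(1/r)\quad(0\le t\le1/r),\qquad\text{with equality only at }t=0,\ 1/r.\tag{7}$$

**Step 3: there are $s$ vertices of degree $n-o(n)$.** Given any subsequence, pass to a further subsequence along which, for each fixed $i$, the $i$-th largest $t_v$ tends to a limit $\theta_i\in[0,1/r]$.

For $p_1,\dots,p_r\in[0,1]$ we have $\sum p_j-(r-1)\le\prod p_j$. Hence $rt_v\le\pi(v)+o(1)$, and Lemma 7(a) gives $\sum\theta_i\le s/r$.

Because $\sum|t_v|=O(1)$, the terms after the first $i$ contribute $O(1/i)+o(1)$ to $\sum\varphi(t_v)$. So (6) gives $\sum\varphi(\theta_i)\ge s\varphi(1/r)$. By (7), $\theta_1=\dots=\theta_s=1/r$. Thus the set $S$ of the $s$ vertices of largest degree satisfies the hypothesis of Lemma 7(c).

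**Step 4: these vertices have $O(1)$ non-neighbors.** Put $z=\sum_{v\in S}(n-d_v)=o(n)$, so that $|Z|\le z$. By (7),
$$n\sum_{v\in S}\varphi(t_v)\le sn\varphi(1/r)-r\varphi(1/r)z.$$

For $v\in V_j\setminus S$ put $a_v=|N(v)\cap Z\cap V_j|\le z$. Let $B_j$ be the set of such $v$ with $a_v\ge4C$. Applying (5) to $B_j\cup(Z\cap V_j)$ gives
$$\sum_{v\in B_j}a_v\le2C(|B_j|+z)\le\frac12\sum_{v\in B_j}a_v+2Cz .$$
Hence $\sum_{v\in B_j}a_v^2\le4Cz^2$. Lemma 7(c) now yields $\sum_{v\notin S}d^+(v)^2=O(n+z^2)$, so $n\sum_{v\notin S}\varphi(t_v)=O(1+z^2/n)$.

Substituting in (6), we obtain
$$2\big(\mathrm{ex}(n,\mathcal F)-e(G)\big)+r\varphi(1/r)z\le O(1+z^2/n).$$
Since $z=o(n)$, both $z$ and $\mathrm{ex}(n,\mathcal F)-e(G)$ are $O(1)$. Tameness follows from Lemma 7(c) and (4). ∎

## 4. An expansion of the spectral radius

From now on, a tame graph carries its tame partition $S,V_1,\dots,V_r$, and $n_j=|V_j|$. Call the graph **standard** if $O(1)$ pairs between different $V_j$ are missing and $V_2,\dots,V_r$ each span $O(1)$ edges.

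For a standard graph put $Y=G[V_1]$, $n'=n-s$, and
$$u_j=n_j-\frac{n'}r,\qquad P=\frac12\sum_ju_j^2,\qquad\mu=\frac{2e(Y)}{n_1},\qquad\sigma=\frac rn\sum_{v\in V_1}d_Y(v)^2,$$
$$R=\Big(\tfrac12f(1,\gamma)-1\Big)\,e\big(S,V(G)\setminus S\big)+(\gamma^2-1)\,e(G[S]).$$
Both coefficients in $R$ are positive. Note also that $\sum_{i<j}n_in_j=\rho n'^2/2-P$. With $\beta=\tau(\rho/2-\omega)$, define
$$\Psi(G)=e(G)+R+\tau\,(P-\mu u_1+\omega\sigma)+\beta\mu^2 .$$

**Lemma 9.** For standard graphs,
$$\tfrac12(n-s+s\gamma^2)\,\lambda(G)=\Psi(G)+O(1/n).$$
Suppose in addition that $G=K_s\vee Y\vee\overline K_{n_2}\vee\dots\vee\overline K_{n_r}$, that all $|u_j|\le1$, and that all but $O(1)$ vertices of $Y$ have degree at most $k$ in $Y$. Then, for large $n$, the error is at most $C^*/n$, where $C^*$ depends only on $r,\alpha,s,k$.

*Proof.* Let $w$ equal $\gamma$ on $S$ and $1$ elsewhere. Then $\|w\|^2=n-s+s\gamma^2$ and $w^TMw=2(e(G)+R)$.

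For $v\in V_j$ put $\tilde d_v=n'-n_j+d_Y(v)$, where $d_Y=0$ outside $V_1$. Let $\bar d_j$ be the average of $\tilde d$ on $V_j$, and let $\bar d$ be its average outside $S$. Define vectors $p,q$, both zero on $S$, by
$$p_v=\bar d_j-\bar d,\qquad q_v=\tilde d_v-\bar d_j\qquad(v\in V_j).$$
The vectors $p,q,w$ have bounded entries and are pairwise orthogonal.

Put $\lambda_1=\bar d+s(\alpha+(1-\alpha)\gamma)=\rho n+O(1)$. Using $\alpha\gamma+1-\alpha=\rho\gamma$ at the vertices of $S$, we get
$$Mw=\lambda_1w+p+q+\varepsilon_1,$$
where $\varepsilon_1$ has $O(1)$ nonzero entries, each $O(1)$. Since $\lambda$ lies between the smallest and largest of the ratios $(Mw)_v/w_v$, we have $\lambda=\rho n+O(1)$.

Set
$$y=\frac{p+q/\rho}{(1-\alpha)n}.$$
For $v\in V_j$ we have $(1-\alpha)\sum_{u\sim v}y_u=-p_v/r+O(1/n)$ and $(\lambda-\alpha d_v)y_v=\rho p_v+q_v+O(1/n)$. For $v\in S$ both quantities are $O(1/n)$. Hence
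$$(\lambda I-M)y=p+q+\varepsilon_2,$$
where every entry of $\varepsilon_2$ is $O(1/n)$.

Scale a nonnegative eigenvector for $\lambda$ so that it equals $w+y+\zeta$ with $\zeta\perp w$. Then
$$(\lambda I-M)\zeta=(\lambda_1-\lambda)w+\varepsilon_1-\varepsilon_2.\tag{8}$$

Let $K$ be the complete $r$-partite graph on $V_1,\dots,V_r$, with $S$ added as isolated vertices. The matrix $A(G)-A(K)$ has $O(n)$ nonzero entries, so its norm is $O(\sqrt n)$. Also, since $\zeta\perp w$,
$$\zeta^TA(K)\zeta\le\Big(\sum_{v\notin S}\zeta_v\Big)^2\le s\gamma^2\|\zeta\|^2 .$$
Thus $\zeta^TM\zeta\le(\alpha n+O(\sqrt n))\|\zeta\|^2$. Taking the inner product of (8) with $\zeta$ gives, for large $n$,
$$\|\zeta\|\le\frac{2\|\varepsilon_1-\varepsilon_2\|}{(\rho-\alpha)n}.$$

Taking the inner product of the eigenvalue equation with $w$ gives
$$\lambda\|w\|^2=w^TMw+(p+q+\varepsilon_1)\cdot(y+\zeta).$$
Taking the inner product of (8) with $y$ gives $(p+q+\varepsilon_2)\cdot\zeta=y\cdot(\varepsilon_1-\varepsilon_2)$. Combining these two identities,
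$$\lambda\|w\|^2=w^TMw+(p+q)\cdot y+y\cdot(2\varepsilon_1-\varepsilon_2)+(\varepsilon_1-\varepsilon_2)\cdot\zeta.\tag{9}$$
The last two terms are $O(1/n)$. Finally, $(p+q)\cdot y=r\tau(\|p\|^2+\|q\|^2/\rho)/n$, and
$$\frac{\|p\|^2}n=\frac{2(P-\mu u_1)}r+\frac{(r-1)\mu^2}{r^2}+O(1/n),\qquad\frac{\|q\|^2}n=\frac{\sigma-\mu^2}r+O(1/n).\tag{10}$$
The first formula in (10) is the variance of the numbers $\mu-u_1,-u_2,\dots,-u_r$, taken with weights $1/r+O(1/n)$. Substituting (10) in (9) proves the first assertion.

For the second assertion, write $O^*$ for bounds that hold for large $n$ with constants depending only on $r,\alpha,s,k$. We have $\mu=O^*(1)$, so the errors in (10) are $O^*(1/n)$. Equation (9) gives $\lambda=\lambda_1+o(1)=\rho n+O^*(1)$.

The vector $\varepsilon_1$ is now supported on $S$, so $y\cdot\varepsilon_1=0$, and $\|\varepsilon_1\|=O^*(1)$. All but $O(1)$ entries of $y$ and $\varepsilon_2$ are $O^*(1/n)$, and the remaining entries are $O(1/n)$. Hence $\|y\|$ and $\|\varepsilon_2\|$ are $O^*(n^{-1/2})$. So the last two terms of (9) are $O^*(1/n)$. ∎

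## 5. Proof of Theorem 1

An $n$-vertex join $\overline K_s\vee Y_1\vee\dots\vee Y_r$ with $|Y_j|=n/r+O(1)$ has
$$t_r(n)+\frac{sn}r+\sum_je(Y_j)+O(1)$$
edges. Since $c<1/r$, the same count with $s+1$ in place of $s$ shows that $(A_s)$ holds. So Proposition 8 applies.

### Reduction to trees

Call a pair $(J,J')$ of connected graphs **admissible** if
$$\overline K_s\vee hJ\vee hJ'\vee T_{r-2}((r-2)h)$$
is $\mathcal F$-free. Here $hJ$ denotes $h$ disjoint copies of $J$, and the last factor is absent when $r=2$. The graph then remains $\mathcal F$-free when $h$ is replaced by any larger number. Hence, for an admissible pair,
$$\mathrm{ex}(n,\mathcal F)\ge t_r(n)+\Big(s+\frac{e(J)}{|J|}+\frac{e(J')}{|J'|}\Big)\frac nr-O(1).\tag{11}$$
In particular, $e(J)/|J|+e(J')/|J'|\le rc<1-1/\kappa$.

Suppose a tame $\mathcal F$-free graph has more than a suitable constant number of disjoint copies of $J$ in one part, and likewise of $J'$ in another. Then a greedy choice shows that $(J,J')$ is admissible. In particular, $(K_1,K_1)$ is admissible.

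Let $k$ be the largest order of a tree $T$ for which $(T,K_1)$ is admissible. Then $1\le k<\kappa$.

**Lemma 10.** Let $G$ be tame and $\mathcal F$-free, with $e(G)\ge\mathrm{ex}(n,\mathcal F)-O(1)$. After renumbering the parts, $G$ is standard, and all but $O(1)$ vertices of $Y$ lie in components that are trees of order $k$.

*Proof.* The pair $(K_2,K_2)$ is not admissible, and degrees inside parts are bounded. So all parts except one, say $V_1$, span $O(1)$ edges.

If $J$ is a tree of order $k+1$ or a cycle of length at most $k$, then $(J,K_1)$ is not admissible. By the degree bound, only $O(1)$ vertices of $G[V_1]$ lie in copies of such graphs. So all but $O(1)$ vertices of $V_1$ lie in tree components of order at most $k$.

Suppose $a$ of these components have order less than $k$, and $m$ pairs between different parts are missing. Then
$$e(G)\le t_r(n)+\Big(s+1-\frac1k\Big)\frac nr-\frac ak-m+O(1).$$
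Comparison with (11) gives $a,m=O(1)$. ∎

### Moving vertices

Consider a graph as in Lemma 10. To *move* a vertex from $V_i$ to $V_j$, delete it and add to $V_j$ a new vertex adjacent exactly to the vertices outside $V_j$. This preserves $\mathcal F$-freeness, because $V_j$ already contains at least $h$ vertices adjacent to everything outside $V_j$.

We always move a vertex that is adjacent to everything outside $V_i$. If $i=1$ and $k\ge2$, we choose a leaf of $Y$. Otherwise we choose a vertex with no neighbor in $V_i$. There are $\Omega(n)$ such vertices.

A move lowers $e+P$ by one in the leaf case, and preserves $e+P$ otherwise. A bounded number of moves preserves $R$ and the conclusions of Lemma 10, and changes $\mu$ and $\sigma$ by $o(1)$.

### The comparison

Suppose that for infinitely many $n$ there is $G\in\mathrm{Ex}_\alpha(n,\mathcal F)$ with
$$D:=\mathrm{ex}(n,\mathcal F)-e(G)\ge1 .$$
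Let $H=Q\vee H'$ be as in $(J_s)$. By Proposition 8, Lemma 10 applies to both $G$ and $H$.

The graph $G$ contains $G[S]\vee T_r(rh)$, so $(J_s)$ gives $e(G[S])\le e(Q)$. Hence $R(G)\le R(H)$.

Write $\Delta P=P(G)-P(H)$. We show that $\Psi(G)-\Psi(H)$ is at most a negative constant for large $n$. By Lemma 9, this contradicts $\lambda(G)\ge\lambda(H)$.

**The case $k=1$.** Both graphs have $\mu,\sigma=o(1)$. Moving vertices of $G$ to reach the part sizes of $H$ gives $e(G)+\Delta P\le e(H)$, that is, $\Delta P\le D$. So
$$\Psi(G)-\Psi(H)\le-(1-\tau)D+o(1),$$
as required.

**The case $k\ge2$.** Since $k<\kappa$, both (I) and (II) fail for $k$.

If $n_1(H)>\lceil n'/r\rceil$, move a leaf from $V_1$ to a smallest part. This lowers $P$ by at least one, so it does not decrease the number of edges. After $O(1)$ such moves we may assume that $n_1(H)\le\lceil n'/r\rceil$, with $H$ still extremal and $R(H)$ unchanged.

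Every tree of order $k\ge2$ satisfies
$$4k-6\le\sum_vd_v^2\le k(k-1).\tag{12}$$
The lower bound follows from $d^2\ge3d-2$ for integers $d$. The upper bound follows from $d_u+d_v\le k$ for each edge $uv$. Thus $\sigma(G)-\sigma(H)\le\nu_k+o(1)$, and both graphs have $\mu=\mu_k+o(1)$. With $t=n_1(G)-n_1(H)=O(1)$, we get
$$\Psi(G)-\Psi(H)\le-D+\tau(\Delta P-\mu_kt+\omega\nu_k)+o(1).\tag{13}$$

*Suppose $t\ge0$.* We can give $G$ the part sizes of $H$ by $O(1)$ moves, exactly $t$ of which start in $V_1$. Hence $\Delta P\le D+t$. Since $\mu_k\ge1$ and $\tau<1$, the right side of (13) is at most
$$-(1-\tau)D+\tau\omega\nu_k+o(1)\le-1+\tau(\mu_k+\omega\nu_k)+o(1).$$

*Suppose $t<0$.* Then $n_1(G)<n'/r$, so a largest part $V_j$ of $G$ has $j\ne1$.

If some part satisfies $a:=n_j-n_i-1\ge1$, move a vertex of $G$ from $V_j$ to $V_i$. This raises $e$ by $a$, lowers $P$ by $a$, and raises $u_1$ by at most one. So $\Psi$ increases by at least
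$$(1-\tau)a-\tau\mu_k-o(1)\ge1-\tau(1+\mu_k)-o(1).$$
Since (I) fails, this contradicts Lemma 9 and the choice of $G$.

Hence the part sizes of $G$ differ by at most one. It follows that $\Delta P\le0$ and $t=-1$. Again the right side of (13) is at most $-1+\tau(\mu_k+\omega\nu_k)+o(1)$.

Since (II) fails, $-1+\tau(\mu_k+\omega\nu_k)<0$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

Put $k=\kappa$. We say that we are in **Case I** if (I) holds for $k$, and in **Case II** otherwise. In Case II, (II) holds.

Let $L$ be a large integer, chosen at the end in terms of $r,\alpha,s$. The construction uses one exceptional tree of order about $L$. Its purpose is to produce a strict inequality even when (I) or (II) holds with equality, as happens in Corollaries 3 and 4.

For a graph $Y$, let $\mathrm{big}(Y)$ be the number of vertices in components of order greater than $k$. Let $\mathcal Y$ consist of

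* all forests with $\mathrm{big}(Y)\le L$, and
* in Case II only, all disjoint unions of paths with $\mathrm{big}(Y)=L+1$.

This class is closed under taking subgraphs, and its members have maximum degree at most $L$. Counting components shows that, for large $m$, the maximum number of edges in an $m$-vertex member is
$$g(m)=m-1-\Big\lceil\frac{m-L'}k\Big\rceil,$$
where $L'=L$ in Case I and $L'=L+1$ in Case II.

Let $\mathcal J$ be the set of cycles and forests that have at most $L+k+2$ vertices, have no isolated vertices, and are not in $\mathcal Y$. It includes the star $K_{1,L+1}$.

Every graph $Y\notin\mathcal Y$ contains a member of $\mathcal J$. If $\mathrm{big}(Y)\ge L+2$, take spanning trees of the large components. Repeatedly delete a leaf from a tree of order greater than $k+1$, or delete a whole tree of order $k+1$, until the total order lies in $[L+2,L+k+2]$. If $\mathrm{big}(Y)\le L+1$, take either a cycle, or the large components together with at most one other component.

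Let $\mathcal C$ be the class of graphs $Y\vee\overline K_{n_2}\vee\dots\vee\overline K_{n_r}$ with $Y\in\mathcal Y$. The vertex sets of the $r$ factors are called its parts.

### The forbidden graphs

A **pattern** is one of the following improperly colored graphs:

* a member of $\mathcal J$, with all vertices colored $1$;
* the graph $2K_2$, with the ends of one edge colored $1$ and the ends of the other colored $2$.

No pattern embeds in a member of $\mathcal C$ so that each color class lies in one part and different classes lie in different parts.

For a pattern $X$, form $X[t]$ by adding $t$ new vertices of each color $1,\dots,r$ and then joining all pairs of differently colored vertices.

**Lemma 11.** There is a finite family $\mathcal F_0$, consisting of one graph if $r\ge3$, such that:

(i) every member of $\mathcal C$ is $\mathcal F_0$-free;

(ii) for some $t$ and every pattern $X$, the graph $X[t]$ contains a member of $\mathcal F_0$.

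*Proof.* Put $B=rL+1$. To any set of $B$ vertices in a member of $\mathcal C$, assign a part containing more than $L$ of them. A vertex adjacent to the whole set cannot lie in the assigned part.

For $r=2$, let $\mathcal F_0$ consist of the graphs $X[B]$. In an embedding of $X[B]$ in a member of $\mathcal C$, the two added sets are assigned different parts. Each color class of $X$ must then lie in the part assigned to the added set of its color. This is impossible, so (i) holds. Part (ii) is immediate.

Now let $r\ge3$. Let $X$ be the disjoint union of all the patterns $X_1,\dots,X_p$. The underlying graph of each pattern is $3$-colorable. So we may choose maps $\psi_i:V(X)\to[r]$ such that $\psi_i$ is the pattern coloring on $X_i$ and is proper on every other $X_j$.

We construct a graph $\Gamma$ containing $V(X)$ as an independent set, together with a clique of new vertices $z_1,\dots,z_r$. It will have the following property:

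> A map $V(X)\to[r]$ extends to a proper $r$-coloring of $\Gamma$ in which each $z_j$ has color $j$ if and only if it is one of $\psi_1,\dots,\psi_p$.

A new vertex can be given any list of allowed colors by joining it to suitable $z_j$. For colors $a\ne a'$, a new neighbor of $v$ with list $\{a,a'\}$ must receive $a'$ if $v$ has color $a$, and can receive $a$ otherwise. Using one or two such vertices in series, we obtain, for any $v$ and $a$, a vertex $v'$ that must receive color $3$ if $v$ has color $a$, and can avoid $3$ otherwise.

For each map $\psi\notin\{\psi_1,\dots,\psi_p\}$, do the following with new vertices. Construct such a $v'$ for every $v\in V(X)$, with $a=\psi(v)$. Take an odd cycle of length greater than $|X|$, and match the vertices $v'$ to distinct vertices of the cycle. Give the matched cycle vertices the list $\{1,2,3\}$ and the other cycle vertices the list $\{1,2\}$.

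If $V(X)$ is colored by $\psi$, this cycle cannot be colored. Otherwise, color the vertices $v'$ so that at least one avoids $3$. Each cycle vertex then has at least two available colors. There are two consecutive cycle vertices such that $3$ is available at the first but not at the second. Color the first with $3$, and color greedily around the cycle, ending at the second. This proves the stated property of $\Gamma$.

Form $F$ from $\Gamma$ by blowing up each vertex outside $V(X)$ into an independent set of size $B$, and then adding the edges of $X$. Put $\mathcal F_0=\{F\}$. An extension of $\psi_i$ shows that $F\subseteq X_i[\,|F|\,]$, which gives (ii).

Suppose $F$ embeds in a member of $\mathcal C$. Color each vertex of $X$ by the part containing it, and each other vertex of $\Gamma$ by the part assigned to its blow-up. This is a proper coloring of $\Gamma$. After permuting the colors, it restricts to some $\psi_i$. So $X_i$ is embedded with its color classes in separate parts, which is impossible. This gives (i). ∎

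### Their extremal graphs

By (i), $\chi(\mathcal F_0)>r$. By (ii) applied to the star pattern, some $F^\circ\in\mathcal F_0$ is contained in $K_1\vee T_r(t)$ for large $t$. So $\chi(\mathcal F_0)=r+1$, and $\mathcal F_0$ satisfies $(A_0)$.

By Proposition 8 with $s=0$, every $H_0\in\mathrm{Ex}(n,\mathcal F_0)$ is tame. By (i), it has $t_r(n)+\Omega(n)$ edges, so some part, say $V_1$, spans $\Omega(n)$ edges. Tameness and (ii) imply that the other parts are independent and that $H_0[V_1]$ contains no member of $\mathcal J$. Thus $H_0$ is a spanning subgraph of a member of $\mathcal C$, and by (i) it equals that member.

So for large $n$, the set $\mathrm{Ex}(n,\mathcal F_0)$ consists of the $n$-vertex members of $\mathcal C$ with the most edges, and
$$\mathrm{ex}(n,\mathcal F_0)=t_r(n)+c(r,\alpha)n+O(1).\tag{14}$$

Let $\mathcal F$ consist of all disjoint unions of $s+1$ members of $\mathcal F_0$, with repetitions allowed. It is a single graph when $r\ge3$. It has $\chi(\mathcal F)=r+1$ and satisfies $(A_s)$.

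**Lemma 12.** For large $n$, $\mathrm{Ex}(n,\mathcal F)=\{K_s\vee H_0:H_0\in\mathrm{Ex}(n-s,\mathcal F_0)\}$.

*Proof.* The graphs on the right are $\mathcal F$-free and have $t_r(n)+(s/r+c(r,\alpha))n+O(1)$ edges.

Let $H\in\mathrm{Ex}(n,\mathcal F)$, with the notation of Section 2, and put $S=\{v:d^+(v)\ge|W|+2h\}$. The neighborhood of each $v\in S$ contains $T_r(2rh)$. For $v\in W$ this follows from (E). For $v\notin W$ it follows from Lemma 7(b) and (E).

So each $v\in S$ lies in a copy of $F^\circ$ avoiding any $h$ prescribed other vertices. A greedy choice of such copies shows that $|S|\le s$, and that $H-S$ is $\mathcal F_0$-free if $|S|=s$.

Delete $S$, and then delete a maximal collection of disjoint copies of members of $\mathcal F_0$. The collection has at most $s$ members, so only $O(1)$ vertices are deleted. Those outside $S$ have degree at most $\rho n+o(n)$. The remaining graph is $\mathcal F_0$-free, so by (14),
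$$e(H)\le t_r(n)+\big(|S|/r+c(r,\alpha)\big)n+o(n).$$
Hence $|S|=s$, the graph $H-S$ is $\mathcal F_0$-free, and the lemma follows. ∎

Thus $\mathcal F$ satisfies $(J_s)$ and has the Turán number required in Theorem 2.

### A graph with fewer edges and larger spectral radius

All graphs below have the form $K_s\vee H_0$ with $H_0\in\mathcal C$, so they are $\mathcal F$-free. For fixed $n$ they have the same value of $R$. Their number of edges is $e(Y)-P$ plus a quantity depending only on $n$.

Let $H$ be any member of $\mathrm{Ex}(n,\mathcal F)$. As in Lemma 9, $O^*$ denotes bounds for large $n$ whose constants are independent of $L$.

**Case I.** Take $n-s=rm$, where $m=L+ak+1$ and $a\to\infty$. Then $g(m-1)=g(m)$.

The $u_j$ are integers with sum zero, so $P\ge(u_1^2+|u_1|)/2$. Also $g(m+u_1)-g(m)\le\max(u_1,0)$. Comparison with the balanced partition shows that $H$ has $e(Y)-P=g(m)$ and
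$$(u_1,P)\in\{(0,0),(1,1)\}.$$

Let $G$ have $Y=K_{1,L-1}\cup aK_{1,k-1}$ and part sizes $m-1,m+1,m,\dots,m$. Then $G$ has $(u_1,P)=(-1,1)$ and $e(G)=e(H)-1$. Moreover,
$$\mu(G)=\mu_k+\frac{2(L/k-1)}{m-1}\ge1,\qquad\mu(H)=\mu(G)+O^*(1/n).$$
Applying the upper bound in (12) to each component gives $\sigma(H)\le\sigma(G)+O^*(1/n)$.

The quantity $P-\mu u_1$ equals $1+\mu(G)$ for $G$, and is at most $O^*(1/n)$ for $H$. Therefore
$$\Psi(G)-\Psi(H)\ge-1+\tau\big(1+\mu(G)\big)-O^*(1/n).\tag{15}$$

**Case II.** Take $n-s=rm+1$, where $m=L+ak$ and $a\to\infty$. Then
$$g(m)=m-a-1,\qquad g(m+1)=g(m+2)=m-a .$$
If $n_1=m+1+j$ with $j\ge1$, then $P$ exceeds its minimum by at least $j$, while $g(n_1)\le g(m+1)+j-1$. If $n_1\le m$, then $g(n_1)<g(m+1)$. So $H$ has part sizes $m+1,m,\dots,m$, and its forest has $a+1$ components.

A forest on $m+1$ vertices with $\mathrm{big}\le L$ has at least $a+2$ components. Hence the forest of $H$ consists of one path of order $L+1$ and $a$ paths of order $k$. Its sum of squared degrees is $(4k-6)a+4L-2$.

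Let $G$ have $Y=K_{1,L-1}\cup aK_{1,k-1}$ and part sizes $m,m+1,m,\dots,m$. Then $e(G)=e(H)-1$, $P(G)=P(H)$ and $u_1(G)=u_1(H)-1$. Also
$$\mu(G)=\mu_k+\frac{2(L/k-1)}m,\qquad\mu(H)=\mu(G)+O^*(1/n).$$
For $L\ge5+\nu_k$,
$$\sigma(G)-\sigma(H)=\frac rn\big(\nu_k(m-L)+L^2-5L+2\big)\ge\nu_k-O^*(1/n).$$
Therefore
$$\Psi(G)-\Psi(H)\ge-1+\tau\big(\mu(G)+\omega\nu_k\big)-O^*(1/n).\tag{16}$$

**Conclusion.** Use (I) in (15), or (II) in (16), and apply the second assertion of Lemma 9. In both cases, for all large $n$ of the stated form,
$$\tfrac12(n-s+s\gamma^2)\big(\lambda(G)-\lambda(H)\big)\ge\frac{2\tau(L/k-1)-C'}n,$$
where $C'$ is independent of $L$. Choose $L$ large enough that the numerator is positive.

Then the $\mathcal F$-free graph $G$ has larger spectral radius than every $H\in\mathrm{Ex}(n,\mathcal F)$. Hence $\mathrm{Ex}_\alpha(n,\mathcal F)\cap\mathrm{Ex}(n,\mathcal F)=\emptyset$ for infinitely many $n$. This proves Theorem 2. ∎
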